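\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Loop-erased random walk on a critical percolation cluster is not a Schramm-Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that the loop-erased random walk (LERW) on a planar critical percolation cluster converges to Schramm-Loewner evolution (SLE) with $\kappa=1.732\pm0.016$. We settle this question for site percolation on the triangular lattice, and the answer is negative. We prove that the disorder-averaged LERW has no conformally invariant scaling limit, even along a subsequence and even after conditioning on the point where it meets the boundary. This excludes SLE$_\kappa$ for every $\kappa$, and no Markov property is assumed. We start the walk at distance $\varepsilon$ from one side of a square and move the other three sides. A winding angle argument shows that the law of any conformally invariant curve must then change by at least a constant times $\varepsilon^2$. On the percolation cluster the change is $o(\varepsilon^2)$, because of the dangling ends of the cluster. Besides classical estimates, the proof uses the recent theorem of \DJ ankovi\'c, Markering, Miller and Yuan on the effective resistance of critical clusters.
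\end{abstract}

\maketitle

\section{Introduction}

A random walk on a critical percolation cluster is the standard model of transport in a fractal medium, and it is known to be subdiffusive \cite{KestenWalk}. Removing its loops in the order in which they are formed gives a simple curve, the loop-erased random walk (LERW) \cite{Lawler80}. On a regular planar lattice the LERW converges to Schramm-Loewner evolution (SLE) with diffusivity $\kappa=2$ \cite{Schramm00,LSW04}. The same holds on the supercritical cluster \cite{Yadin11}, so the percolation threshold is the remaining case.

At the threshold, Daryaei and Rouhani measured a fractal dimension close to $1.217$ on the square, triangular and honeycomb lattices \cite{DR14}. Daryaei then examined the winding angle, the left-passage probability and the driving function on the square lattice \cite{Daryaei14}. All three agreed with SLE$_\kappa$ for $\kappa=1.732\pm0.016$. That paper left a direct examination of conformal invariance as an open problem. Similar numerical agreement has been reported for watersheds \cite{Watershed} and for shortest paths in percolation \cite{Pose14}. In the opposite direction, simulations indicate that the minimal spanning tree is not conformally invariant \cite{Wilson04}, and Miller and Qian proved that the geodesics of Liouville quantum gravity are not SLE curves \cite{MillerQian}.

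Recently, \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} proved that the effective resistance and the random walk on critical clusters of the triangular lattice converge to continuum objects constructed in Ref.~\cite{MY}. To our knowledge, whether the loop erasure is an SLE has remained open. In this paper we prove that it is not.

We use the procedure of Refs.~\cite{DR14,Daryaei14}, on the triangular lattice $\mathbb Z+e^{i\pi/3}\mathbb Z$ with each site open with probability $p_c=1/2$. Given a domain and a site $z$ in it, we condition on an open path from $z$ to the complement of the domain. We run a simple random walk on the open sites from $z$ until it leaves the domain, and we erase its loops. The curve is oriented from the boundary to $z$, and its law is averaged over the disorder. Our domains are the squares
\[
D_L=(-L,L)\times(0,2L),\qquad D=D_1,\qquad D'=D_{1/2}.
\]
Let $z$ be a site nearest to $i\varepsilon L$, where $\varepsilon\in\{1/8,1/16,\dots\}$. We write $\nu_{L,\varepsilon}$ and $\nu'_{L,\varepsilon}$ for the laws of the LERW in $D_L$ and in $D_{L/2}$, both rescaled by $1/L$. Convergence means weak convergence for the uniform distance between curves up to reparametrization.

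For a Jordan domain $\Omega$ with $z\in\Omega$ and $x\in\partial\Omega$, let $\psi_{\Omega,z,x}$ be the conformal map onto the unit disk that sends $z$ to $0$ and $x$ to $1$. Let $\mu$ be any probability law on continuous curves from $1$ to $0$ in the closed disk. A random curve from $\partial\Omega$ to $z$ is \emph{of type $\mu$} if, given its initial point $x$, its image under $\psi_{\Omega,z,x}$ has law $\mu$. Nothing is required of the law of $x$. If a scaling limit is conformally invariant given its endpoints, then it has the same type for all $(\Omega,z)$. Radial SLE$_\kappa$ is an example.

\begin{theorem}\label{thm:main}
Fix any law $\mu$ and any sequence $L_n\to\infty$. For every sufficiently small $\varepsilon$, the laws $\nu_{L_n,\varepsilon}$ and $\nu'_{L_n,\varepsilon}$ cannot both converge to laws of type $\mu$, in $(D,i\varepsilon)$ and $(D',i\varepsilon)$ respectively. In particular, the LERW on the critical cluster has no conformally invariant scaling limit, and there is no $\kappa$ for which its scaling limit is SLE$_\kappa$.
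\end{theorem}

Since $\nu'_{L,\varepsilon}$ is a dilation of $\nu_{L/2,2\varepsilon}$, the failure can be seen in a single square. There is no $\mu$ such that the LERW in $D$ converges to a curve of type $\mu$ for every starting point, as $L\to\infty$ through the powers of two.

The theorem follows from an estimate for the walk before erasure. Let $Q_L(\varepsilon)$ be the probability that the walk in $D_L$ visits $D_L\setminus D_{L/2}$ and is then stopped in the real interval $[-3\varepsilon L,3\varepsilon L]$. For Brownian motion this return probability is of order $\varepsilon^2$. On the cluster it is smaller.

\begin{theorem}\label{thm:return}
There are constants $k_0$ and $C$ such that, for every $L$,
\begin{equation}\label{eq:return}
\sum_{\varepsilon:\ \varepsilon L\ge k_0}\frac{Q_L(\varepsilon)}{\varepsilon^2}\le C .
\end{equation}
\end{theorem}

The idea is as follows. A long excursion that returns to a boundary interval of length $s$ can be closed, at bounded cost, into a loop whose lowest point is the tip of a dangling end of size about $s$. Every scale $s$ contributes such loops, but the total mass of large loops is bounded. The contributions of the different scales must therefore be summable.

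Several ingredients are borrowed. A response of order $\varepsilon^2$ to a change of domain is familiar for SLE from conformal restriction \cite{LSW03}. Sorting loops by their lowest point comes from the Brownian loop soup \cite{LW04}. Our recursion over scales is modeled on Kesten's separation of arms \cite{Kesten87}, and Lemma~\ref{lem:harnack} is a discrete form of Moser's logarithmic estimate \cite{Moser}.

Section~\ref{sec:winding} treats conformally invariant curves. Sections~\ref{sec:resistance}--\ref{sec:return} prove Theorem~\ref{thm:return}, and Sec.~\ref{sec:test} combines the two parts. The positive constants $c$ and $C$ may change from line to line. They never depend on $L$, on $\varepsilon$ or on the scale under discussion.

\section{Winding angle and change of domain}\label{sec:winding}

For real $x$ with $|x|\le2\varepsilon$, put
\[
f_x=\psi_{D,i\varepsilon,x}\circ\psi_{D',i\varepsilon,x}^{-1}.
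\]
This is a continuous injection of the closed disk into itself. It is holomorphic inside and fixes $0$ and $1$. We write $f\mu$ for the image of $\mu$ under a map $f$, and $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$.

\begin{proposition}\label{prop:response}
For every $\mu$ there is $c_\mu>0$ such that, for all small $\varepsilon$ and all $x_+\in[\varepsilon,2\varepsilon]$ and $x_-\in[-2\varepsilon,-\varepsilon]$,
\begin{equation}\label{eq:response}
\|\mu-f_{x_+}\mu\|+\|\mu-f_{x_-}\mu\|\ge c_\mu\varepsilon^2 .
\end{equation}
\end{proposition}

\begin{proof}
We show that about $\varepsilon^{-2}$ iterations of the two maps wind the curve in opposite directions. For a map $f$ of the above kind, let $\ell_f(w)$ be the continuous branch of $\ln(f(w)/w)$ with $\ell_f(1)=0$. Then $\ell_{f\circ g}=\ell_f\circ g+\ell_g$, so the $n$th iterate of $f$ satisfies $\ell_{f^n}(0)=n\ell_f(0)$.

A rescaled Jacobi elliptic sine maps $D$ onto the upper half-plane $\HH$. Its expansion is $\varphi(u)=u+bu^3+O(u^5)$ with $b<0$. With $z=i\varepsilon$,
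\[
\psi_{D,z,x}(u)=\frac{\varphi(u)-\varphi(z)}{\varphi(u)-\varphi(\bar z)}\,
\frac{\varphi(x)-\varphi(\bar z)}{\varphi(x)-\varphi(z)} .
\]
Let $\psi_0$ be the same expression with $\varphi$ replaced by the identity. For $|u|,|v|\le2\varepsilon$ we have $[\varphi(u)-\varphi(v)]/(u-v)=1+b(u^2+uv+v^2)+O(\varepsilon^4)$. Hence
\[
\ln\frac{\psi_{D,z,x}(u)}{\psi_0(u)}=b(z-\bar z)(u-x)+O(\varepsilon^4).
\]
For $D'$ the map is $\varphi(2u)/2$, which replaces $b$ by $4b$. Subtract the two expansions and follow the segment from $u=x$ to $u=z$, which fixes the branch. This gives
\begin{equation}\label{eq:twist}
\ell_{f_x}(0)=6b\,\varepsilon(\varepsilon+ix)+O(\varepsilon^4).
\end{equation}

Let $\gamma$ have law $\mu$, and follow $\arg\gamma$ continuously from the initial value $0$. Choose $A$ so that, with probability at least $0.9$, we have $|\arg\gamma|\le A$ until $|\gamma|$ first equals $10^{-3}$. Set $T=A+3$ and
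\[
n_\pm=\big\lfloor T/|\Re\ell_{f_{x_\pm}}(0)|\big\rfloor,\qquad F_\pm=f_{x_\pm}^{\,n_\pm}.
\]
By Eq.~(\ref{eq:twist}), $n_\pm\le CT\varepsilon^{-2}$ and $\ell_{F_\pm}(0)=-T(1+ix_\pm/\varepsilon)+o(1)$. For small $\varepsilon$ it follows that
\[
\tfrac12e^{-T}\le|F_\pm'(0)|\le2e^{-T},\qquad
\Im\ell_{F_+}(0)\le1-T,\qquad \Im\ell_{F_-}(0)\ge T-1 .
\]
For $F=F_\pm$, the classical bounds of Koebe and Grunsky \cite{Duren} read
\[
\frac{|w|}{(1+|w|)^2}\le\frac{|F(w)|}{|F'(0)|}\le\frac{|w|}{(1-|w|)^2},\qquad
|\Im\ell_F(w)-\Im\ell_F(0)|\le\ln\frac{1+|w|}{1-|w|}.
\]

Let $\Theta$ denote the winding angle of a curve when it first reaches the radius $e^{-T}/100$. At the corresponding time for $F\circ\gamma$, Koebe's bounds show that $|\gamma|<1/10$ and that $\gamma$ has not yet reached the radius $10^{-3}$. Since $\arg F(\gamma)=\arg\gamma+\Im\ell_F(\gamma)$, we get
\[
|\Theta(F\circ\gamma)-\Im\ell_F(0)|\le A+1
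\]
with probability at least $0.9$. Thus $F_+\mu(\Theta<0)\ge0.9$ and $F_-\mu(\Theta>0)\ge0.9$. Applying a map cannot increase the distance between two laws, so
\[
0.8\le\|F_+\mu-F_-\mu\|\le n_+\|\mu-f_{x_+}\mu\|+n_-\|\mu-f_{x_-}\mu\| .
\]
This proves Eq.~(\ref{eq:response}).
\end{proof}

\section{Resistance statistics}\label{sec:resistance}

We now work in lattice units, with percolation defined in the whole plane. Distances and diameters are taken in the maximum norm. The box $B_t(w)$ consists of the sites within distance $t$ of $w$, and $B_t=B_t(0)$. Each edge between two open sites is a unit resistor. We freely use the Dirichlet principle, Rayleigh monotonicity and the triangle inequality for the effective resistance \cite{LP}. We also use that the energy of a maximum or minimum of functions is at most the sum of their energies.

Besides the Russo-Seymour-Welsh (RSW) and Harris inequalities, we need three standard facts \cite{KestenIIC,Kesten87,Nolin}.
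\begin{itemize}
\item[(P1)] The maximal number of disjoint monochromatic crossings of an annulus of fixed shape has an exponential tail, uniformly in the size. By Menger's theorem, so does the minimal number of sites needed to meet all open crossings.
\item[(P2)] Let $\pi(r,t)$ be the probability of an open arm from radius $r$ to radius $t$, and let $\pi(t)=\pi(0,t)$. Then $\pi(2t)\ge c\pi(t)$ and $\pi(r)\pi(r,t)\le C\pi(t)$. The number of sites of $B_t$ with an open arm to distance $t/2$ has second moment at most $Ct^4\pi(t)^2$.
\item[(P3)] For some $\alpha>0$, four disjoint monochromatic arms cross a half-annulus of radii $r<t$ with probability at most $C(r/t)^{2+\alpha}$. This combines the half-plane three-arm exponent $2$ with Reimer's inequality and RSW.
\end{itemize}

The only recent input is Theorem~1.1 of Ref.~\cite{DMMY}. Order the clusters of an $n\times n$ lattice rhombus by decreasing diameter. The theorem gives constants $\mathfrak q_n$ with the following property. For each $j$, take the $j$th cluster with its resistance metric divided by $\mathfrak q_n$, its normalized counting measure, and its planar embedding divided by $n$. This object converges in law in the Gromov-Hausdorff-Prokhorov-function topology. The limit is a compact measured metric space with a continuous map to the plane.

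By (P1), the number of clusters of diameter at least $\delta n$ is tight for each $\delta>0$. The theorem therefore has two consequences, which are all that we use.
\begin{itemize}
\item[(R1)] The largest resistance between two sites of an open cluster of diameter at least $\delta n$, divided by $\mathfrak q_n$, is tight.
\item[(R2)] The largest conductance between two open sites at distance at least $\delta n$, multiplied by $\mathfrak q_n$, is tight.
\end{itemize}
The first follows from the compactness of the limit, and the second from the continuity of its map to the plane.

Let $t\ge100$. A \emph{piece} of $B_t(w)$ is a self-avoiding open path in $B_t(w)$ of diameter at least $t/10$. Its resistance is the effective resistance between its ends, computed in $B_{2t}(w)$. We define three local variables:
\begin{itemize}
\item $N_t(w)$ is the maximal number of edge-disjoint pieces;
\item $Y_t(w)$ is the maximal total resistance of a family of edge-disjoint pieces;
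\item $\Gamma_t(w)$ is the conductance between $B_{2t}(w)$ and the complement of $B_{4t}(w)$.
\end{itemize}
We omit $w$ when $w=0$. Each piece crosses one of a bounded number of annuli, so $N_t$ is tight by (P1).

Fix a $(t/4)$-net of sites. A self-avoiding open path of diameter at least $t/10$ can be cut into consecutive parts with diameters between $t/10$ and $t/2$. Each part is a piece of a box centered on the net. Consequently
\begin{equation}\label{eq:cut}
R(u,v)\le\sum_wY_t(w),\qquad Y_{Kt}\le\sum_wY_t(w)\quad(K\ge4).
\end{equation}
Here $R(u,v)$ is the resistance between the ends of the path. The sums run over the boxes of the net that meet the path and $B_{Kt}$, respectively.

Reference~\cite{DMMY} also proves tail bounds for resistances, and we claim no novelty for the next lemma. We derive it from (R1) and (R2) in order to have exactly the form we need.

\begin{lemma}\label{lem:moments}
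Put $\rho_t=\mathfrak q_{\lceil20t\rceil}$. There is $a>0$ such that
\begin{equation}\label{eq:growth}
\rho_{t'}\ge c\,(t'/t)^a\rho_t\quad(t\le t'),\qquad \rho_{t'}\le C\rho_t\quad(t\le t'\le2t).
\end{equation}
Moreover, $Y_t/\rho_t$ and $\rho_t\Gamma_t$ have uniformly bounded second moments.
\end{lemma}

\begin{proof}
\emph{Tightness.} Place a rhombus of side $\lceil20t\rceil$ around $B_{5t}$. If a closed circuit surrounds $B_t$ inside $B_{2t}$, the resistance of a piece equals the resistance between its ends in the rhombus. Given the sites of $B_t$, the existence of this circuit and the event $\{Y_t>\lambda\rho_t\}$ are both decreasing. By Harris and RSW, their intersection has probability at least $c\,\PP(Y_t>\lambda\rho_t)$. Hence (R1) and the tightness of $N_t$ imply that $Y_t/\rho_t$ is tight.

Choose a smallest set $V_1\subset B_{5t/2}$ that meets all open paths from $B_{2t}$ to $B_{5t/2}^c$. Choose a smallest set $V_2\subset B_{4t}\setminus B_{3t}$ that meets all open paths from $B_{3t}$ to $B_{4t}^c$. Then $\Gamma_t$ is at most the conductance between $V_1$ and $V_2$ in the rhombus. Let $f_{uv}$ be the potential with value $1$ at $u$ and $0$ at $v$. The test function $\max_{u\in V_1}\min_{v\in V_2}f_{uv}$ bounds this conductance by the sum of the pair conductances. By (P1) and (R2), $\rho_t\Gamma_t$ is tight.

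\emph{Growth.} Let $1/2\le t'/t\le2$. With probability at least $c$, an open path joins $B_{2t'}$ to $B_{4t'}^c$. On that event Eq.~(\ref{eq:cut}) bounds $1/\Gamma_{t'}$ by a sum of boundedly many $Y_t(w)$. Tightness then gives $\rho_{t'}\le C\rho_t$.

Next let $\Sigma_t$ be the sum of $\rho_s$ over $s=t,t/2,t/4,\dots$ with $s\ge100$. Take $t\ge800$, and condition a site $u\in B_{t/4}$ to have an open path to $B_{t/2}(u)^c$. This path is a piece of $B_t$. The annuli that define $\Gamma_s(u)$ for $s=t/8,t/16,\dots$ use each edge at most twice. The series law therefore gives
\[
Y_t\ge\frac12\sum_s\frac1{\Gamma_s(u)} .
\]
By (P2), the conditioning multiplies the probability of an event in one such annulus by at most $C$. For a large constant $\lambda$, each event $\{\rho_s\Gamma_s(u)>\lambda\}$ thus has conditional probability at most $1/4$. By Markov's inequality, the last sum is at least $\Sigma_{t/8}/(2\lambda)$ with conditional probability at least $1/2$.

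The number of sites $u$ that have both the path and this property has mean at least $ct^2\pi(t)$. Its second moment is at most $Ct^4\pi(t)^2$, so it is positive with probability at least $c$. The tightness of $Y_t/\rho_t$ now yields $\Sigma_{t/8}\le C\rho_t$, and hence $\Sigma_t\le C\rho_t$. It follows that $\Sigma_t=\rho_t+\Sigma_{t/2}\ge(1+c)\Sigma_{t/2}$. Iterating this proves Eq.~(\ref{eq:growth}).

\emph{Moments of $Y_t$.} Fix $p\ge\max(2,4/a)$. The $O(K^2)$ terms in the second sum of Eq.~(\ref{eq:cut}) split into a bounded number of classes of independent variables. We separate the terms larger than $\lambda\rho_t$, and apply Rosenthal's inequality \cite{Rosenthal} and H\"older's inequality to them. This gives
\[
\|Y_{Kt}\|_p\le CK^2\lambda\rho_t+C_p\Big[K^{2/p}+K^2\,\PP(Y_t>\lambda\rho_t)^{1-1/p}\Big]\|Y_t\|_p .
\]
Divide by $\rho_{Kt}\ge cK^a\rho_t$, and take first $K$ and then $\lambda$ large. We obtain
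\[
\frac{\|Y_{Kt}\|_p}{\rho_{Kt}}\le C+\frac12\,\frac{\|Y_t\|_p}{\rho_t}.
\]
The ratio is bounded for $t\le100K$, and therefore for all $t$.

\emph{Moments of $\Gamma_t$.} Cover the edges that cross each of the square contours of radii $250t$ and $350t$ by at most $n_0$ boxes $B_{2t}(w)$, where $n_0$ is a constant. For each contour, use the test function that equals $1$ inside it and equals the maximum of the potentials of the $\Gamma_t(w)$ outside it. This bounds $\Gamma_{100t}$ by each of two independent sums of at most $n_0$ variables $\Gamma_t(w)$.

Put $\tau(\lambda)=\sup_t\PP(\rho_t\Gamma_t>\lambda)$. For large $\lambda$ the range $t\le10^4$ does not contribute, and we get $\tau(C\lambda)\le[n_0\tau(\lambda)]^2$. By tightness, $n_0^2\tau(\lambda_0)\le1/2$ for some large $\lambda_0$. Then $\tau(C^j\lambda_0)\le2^{-2^j}$, which bounds all moments.
\end{proof}

\begin{lemma}\label{lem:harnack}
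Consider a piece of $B_t(w)$ with ends $u,v$ and resistance $R$, and let $\mathcal C$ be its open cluster within $B_{4t}(w)$. If a function $h\ge0$ is positive and superharmonic at every site of $\mathcal C$, then
\[
|\ln h(u)-\ln h(v)|^2\le R\,\Gamma_t(w).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the potential that defines $\Gamma_t(w)$, equal to $1$ on $B_{2t}(w)$, and set it to zero off $\mathcal C$. Its energy is at most $\Gamma_t(w)$. Superharmonicity and summation by parts give
\[
0\le\sum_{\{x,y\}}[h(x)-h(y)]\left[\frac{\phi(x)^2}{h(x)}-\frac{\phi(y)^2}{h(y)}\right],
\]
where the sum is over open edges and $\phi^2/h=0$ wherever $\phi=0$. Every term is at most $[\phi(x)-\phi(y)]^2$. For an edge in $\mathcal C\cap B_{2t}(w)$ the term equals
\[
-\frac{[h(x)-h(y)]^2}{h(x)h(y)}\le-[\ln h(x)-\ln h(y)]^2 .
\]
So the energy of $\ln h$ on $\mathcal C\cap B_{2t}(w)$ is at most $\Gamma_t(w)$. The Dirichlet principle gives the claim.
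\end{proof}

\section{Excursions and lowest points}\label{sec:excursions}

Let $\deg u$ be the number of open neighbors of $u$. For a finite set $U$, let $G_U(u,v)$ be the expected number of visits to $v$ by the walk from $u$ before it leaves $U$, divided by $\deg v$. This function is symmetric and satisfies $G_U(u,v)\le G_U(u,u)$. The value $G_U(u,u)$ is the resistance between $u$ and $U^c$.

Let $S$ and $F$ be disjoint subsets of $U$. An \emph{excursion} is an open path $(u_0,\dots,u_n)$ with both ends in $S$, all other sites in $U\setminus S$, and at least one site in $F$. It need not be self-avoiding. Its weight is $\prod_{i=1}^{n-1}(\deg u_i)^{-1}$, and $M(S,F,U)$ is the total weight of all excursions.

We use two cases. The first describes returns to the boundary:
\[
S_r=B_r\cap D_L,\qquad m(r)=M(S_r,\,D_L\setminus D_{L/2},\,D_L)\qquad(r\le L/50).
\]
The second describes loops with a given lowest point. Order the sites by height, and from left to right within a row. For a site $y$ put
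\[
U_y=\{v\in B_{4L}(y):v\succeq y\},\qquad F_y=U_y\setminus B_{L/4}(y),
\]
\[
M_y=M(\{y\},F_y,U_y),\qquad g_y=G_{U_y\setminus F_y}(y,y),\qquad q_y=g_yM_y ,
\]
with $q_y=0$ when $M_y=0$. The joint law of these three variables does not depend on $y$. A decomposition at the last visit to $y$ before $F_y$ is reached shows that $q_y$ is a probability. It is the probability that the walk from $y$ visits $F_y$ and then returns to $y$, all before leaving $U_y$.

\begin{lemma}\label{lem:excursions}
The following statements hold in every configuration.
\begin{itemize}
\item[(a)] The weight $m(r)$ is nondecreasing in $r$ and depends only on the sites outside $B_{r-1}$. It is at most $\Gamma_{L/100}$.
\item[(b)] Let $z\in S_r$ be connected to $D_L^c$. The probability that the walk from $z$ visits $D_L\setminus D_{L/2}$ and later $S_r$, before leaving $D_L$, is at most $G_{D_L}(z,z)\,m(r)$.
\item[(c)] Let $y\in B_{L/100}$ with $\Im y<0$. Let $h_y(u)$ be the probability that the walk from $u$ hits $y$ before leaving $U_y\setminus F_y$. If $h_y\ge\delta$ at both ends of every excursion counted in $m(r)$, then $M_y\ge\delta^2m(r)$.
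\end{itemize}
\end{lemma}

\begin{proof}
(a) The statement on dependence follows from the definition. Let $r<r'$. An excursion from $S_r$ contains a unique excursion from $S_{r'}$ that includes its first visit to $D_L\setminus D_{L/2}$. The part after it is a walk stopped on hitting $S_r$, and so is the reversal of the part before it. The weights of each of these two parts sum to at most $1$, so $m(r)\le m(r')$.

For the last bound, stop each excursion when it first leaves $B_{L/25}$. The total weight of the stopped paths is at most the conductance between $S_r$ and $B_{L/25}^c$. The weights of the continuations sum to at most $1$.

(b) The expected number of excursions performed by the walk is the sum of their weights multiplied by $G_{D_L}(z,u_0)$, and $G_{D_L}(z,u_0)\le G_{D_L}(z,z)$.

(c) We have $D_L\subset U_y\setminus\{y\}$, $D_L\setminus D_{L/2}\subset F_y$ and $S_r\cap F_y=\emptyset$. To each end of an excursion counted in $m(r)$, attach a walk in $U_y\setminus F_y$ stopped at $y$. The result is counted in $M_y$, and the weights multiply. The original path is recovered as the excursion from $S_r$ that contains the first visit to $F_y$. Hence no path is counted twice.
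\end{proof}

The next estimate expresses the fact that a large loop has only one lowest point.

\begin{lemma}\label{lem:lowest}
For $L\ge10^4$ we have $\EE\,q_0\le CL^{-2}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the random walk loop measure of the open graph \cite[Ch.~9]{LL}. If the walk from $u$ leaves $U$ almost surely, the loops in $U$ through $u$ have mass $\ln[G_U(u,u)\deg u]$.

Put $t=L/100$. Let $V\subset B_{2t}$ be a smallest set that meets all open paths from $B_t$ to $B_{2t}^c$. Let $Z$ consist of the minimal site of each open cluster of $B_{5L}$, and put $U=B_{5L}\setminus Z$. We bound the sum of $q_y$ over $y\in B_t$.

If $q_y>0$, the cluster of $y$ in $B_{5L}$ meets $V$. The sites $y\in Z$ therefore contribute at most $|V|$.

If $y\notin Z$ and $q_y>0$, the walk from $y$ leaves $U_y$ almost surely, and $G_{U_y}(y,y)=g_y/(1-q_y)$. Thus
\[
q_y\le-\ln(1-q_y)=\Lambda(\text{loops in $U_y$ through $y$ that visit $F_y$}).
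\]
These sets of loops are disjoint for different $y$, since $y$ is the minimal site of each loop. All the loops stay in $U$, meet $V$ and leave $B_{4t}$. Their total mass is therefore at most
\[
\sum_{v\in V\setminus Z}\ln\frac{G_U(v,v)}{G_{U\cap B_{4t}}(v,v)} .
\]
Using the minimum of two potentials as a test function gives
\[
\frac1{G_{U\cap B_{4t}}(v,v)}\le\frac1{G_U(v,v)}+\Gamma_t .
\]
So each ratio is at most $1+\Gamma_t\,G_U(v,v)$.

The cluster of $v$ in $B_{5L}$ has diameter at least $t$ and contains a site $v'\in Z$. Either $v$ and $v'$ are at distance at least $t/10$, or some site of the cluster is at least that far from both. In either case Eq.~(\ref{eq:cut}) gives $G_U(v,v)\le R(v,v')\le2\sum_wY_t(w)$, with boundedly many boxes. Altogether,
\[
\sum_{y\in B_t}q_y\le|V|\Big[1+\ln\Big(1+2\Gamma_t\sum_wY_t(w)\Big)\Big]
\le|V|\Big[1+2\rho_t\Gamma_t+\sum_w\frac{Y_t(w)}{\rho_t}\Big].
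\]
The right side has bounded mean by (P1), Lemma~\ref{lem:moments} and the Cauchy-Schwarz inequality. The left side has mean $|B_t|\,\EE\,q_0$.
\end{proof}

\section{Dangling ends}\label{sec:dangling}

The weight $m(r)$ does not depend on the sites near the origin. We use these sites to build a dangling end below the real axis, and then compare $m(r)$ with $M_y$ at its tip $y$. In this section $s$ is a power of two, and
\[
\bar m(s)=\EE\,m(10s),\qquad J(s)=(L/s)^2\rho_s\,\bar m(s).
\]

\begin{proposition}\label{prop:sum}
There are constants $s_0$ and $C$ such that, for every $L$,
\begin{equation}\label{eq:sum}
\sum_{s_0\le s\le L/1000}J(s)\le C .
\end{equation}
\end{proposition}

\begin{proof}
We first show that for every $\eta>0$ there are $\lambda$, $C_\eta$ and $s_0$ such that
\begin{equation}\label{eq:recursion}
\bar m(s)\le\eta\,\bar m(2s)+C_\eta s^2\,\EE\big[M_0\one\{\rho_s\le\lambda g_0\}\big]
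\qquad(s_0\le s\le L/1000).
\end{equation}
By Lemma~\ref{lem:excursions}(a) and independence, any event $A$ determined by the sites of $B_{13s}$ satisfies
\begin{equation}\label{eq:discard}
\EE[m(r)\one_A]\le\PP(A)\,\bar m(2s)\qquad(r\le20s).
\end{equation}

\emph{Step 1: choice of a radius.} Let $1/\theta$ be a large integer, and consider the radii $r=10s+j\theta s$ with $1\le j\le1/\theta$. Let $\Xi$ be the set of sites of $S_r$ that are joined to $B_{12s}^c$ by an open path in $\HH\setminus B_{r-1}$. It contains both ends of every excursion counted in $m(r)$. Let $E_1$ be the event that every site of $\Xi$ is joined to $B_{r-\theta s}$ by an open path in $\HH\cap B_{12s}$.

If $E_1$ fails, some open cluster of $\HH\cap B_{12s}$ reaches the boundary of $B_{12s}$ and has distance from the origin in $(r-\theta s,r]$. Different radii require different clusters. By (P1), the failure probabilities sum to at most $C$. We fix a deterministic radius $r$ with $\PP(E_1^c)\le C\theta$.

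\emph{Step 2: construction of the dangling end.} Let $E_2$ be the event that both of the following paths exist:
\begin{itemize}
\item an open arch in $\HH\cap(B_{r-1}\setminus B_{r-\theta s})$ that joins the two feet of this half-annulus;
\item an open vertical crossing of the rectangle $[-s,s]\times[-4s,r-1]$.
\end{itemize}
Let $E_3$ be the event that a closed path joins the two upper ends of the U-shaped region
\[
\big([-3s,3s]\times[-6s,-s]\big)\setminus\big((-2s,2s)\times(-5s,0)\big)
\]
within that region.

Condition on the sites outside $B_{r-1}$. This fixes $m(r)$ and $\Xi$. The events $E_1$ and $E_2$ are then increasing in the remaining sites. The event $E_3$ depends on other sites than they do. For $s\ge s_0(\theta)$, Harris and RSW show that $E=E_1\cap E_2\cap E_3$ has conditional probability at least $c_\theta$ times that of $E_1$. Together with Eq.~(\ref{eq:discard}), this gives
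\begin{equation}\label{eq:harris}
\bar m(s)\le\EE\,m(r)\le C\theta\,\bar m(2s)+c_\theta^{-1}\EE[m(r)\one_E].
\end{equation}

On $E$, fix one vertical crossing. Let $\mathcal K$ be the set of sites joined to it by open paths in the half-plane $\{\Im u\le-2s\}$. The closed path confines $\mathcal K$ to $B_{6s}$. Let $y$ be the minimal site of $\mathcal K$, so that $\Im y\le-4s+1$.

The paths provided by $E_1$ meet the arch, and so does the vertical crossing. Hence every site of $\Xi$ is joined to $y$ by a self-avoiding open path $\zeta\subset B_{12s}$ whose sites of height at most $-2s$ all belong to $\mathcal K$.

For every site $u$ of $\zeta$, the open cluster of $u$ within $B_{s/4}(u)$ lies in $U_y\setminus F_y$. Indeed, if $\Im u\ge-3s$, the whole box is higher than $y$. If $\Im u<-3s$, the cluster is contained in $\mathcal K$, whose minimal site is $y$. In both cases the box lies within distance $L/4$ of $y$.

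\emph{Step 3: the walk reaches the tip.} Put $t=s/20$ and cut $\zeta$ into pieces of boxes $B_t(w)$, as before Eq.~(\ref{eq:cut}). If $u$ belongs to such a piece, then $B_{4t}(w)\subset B_{s/4}(u)$. By Step 2, $h_y$ is positive and superharmonic on the cluster of the piece within $B_{4t}(w)$. We apply Lemma~\ref{lem:harnack} to each piece and use $h_y(y)=1$. By the Cauchy-Schwarz inequality,
\[
\max_{u\in\Xi}|\ln h_y(u)|\le\sum_w\sqrt{N_t(w)\,Y_t(w)\,\Gamma_t(w)} .
\]
The sum runs over the boundedly many boxes of the net that meet $B_{12s}$. The cluster of the last piece contains $y$ and lies in $U_y\setminus F_y$, so we also have $g_y\ge1/\max_w\Gamma_t(w)$.

Let $A_\lambda$ be the event that the last sum exceeds $\lambda$ or that $\rho_s\max_w\Gamma_t(w)>\lambda$. It is determined by $B_{13s}$. By Lemma~\ref{lem:moments} and the tightness of $N_t$, its probability tends to zero as $\lambda\to\infty$, uniformly in $s$. On $E\setminus A_\lambda$, Lemma~\ref{lem:excursions}(c) gives
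\[
m(r)\le e^{2\lambda}\sum_{y\in B_{6s}}M_y\one\{\rho_s\le\lambda g_y\}.
\]
Take expectations, use translation invariance, and apply Eq.~(\ref{eq:discard}) to $A_\lambda$. Equation~(\ref{eq:harris}) becomes
\[
\bar m(s)\le\big[C\theta+c_\theta^{-1}\PP(A_\lambda)\big]\bar m(2s)
+Cc_\theta^{-1}e^{2\lambda}s^2\,\EE\big[M_0\one\{\rho_s\le\lambda g_0\}\big].
\]
Choosing first $\theta$ and then $\lambda$ proves Eq.~(\ref{eq:recursion}).

\emph{Step 4: summation over scales.} By Eq.~(\ref{eq:growth}), we can fix $\eta$ with $4\eta\rho_s\le\rho_{2s}/2$ for all $s$. Then
\begin{equation}\label{eq:J}
J(s)\le\tfrac12J(2s)+CL^2\,\EE\big[M_0\,\rho_s\one\{\rho_s\le\lambda g_0\}\big].
\end{equation}
The geometric growth of $\rho_s$ implies $\sum_s\rho_s\one\{\rho_s\le\lambda g_0\}\le C\lambda g_0$. Let $s_*$ be the largest power of two not exceeding $L/1000$. Summing Eq.~(\ref{eq:J}) gives
\[
\sum_{s_0\le s\le s_*}J(s)\le J(2s_*)+CL^2\,\EE[g_0M_0].
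\]
The first term is bounded by Lemmas~\ref{lem:excursions}(a) and~\ref{lem:moments}. The second is bounded by Lemma~\ref{lem:lowest}, since $g_0M_0=q_0$.
\end{proof}

\section{Return probability}\label{sec:return}

We now pass from excursion weights to the walk started at $z$. Write $k=\varepsilon L$. Let $W$ and $W'$ be the probabilities that $z$ is connected to $D_L^c$ and to $D_{L/2}^c$. By RSW, Harris and (P2),
\begin{equation}\label{eq:W}
c\pi(k)\le W\le W'\le C\pi(k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Take $k_0$ large, with $k_0\ge s_0$. Since $Q_L\le1$, we may assume $\varepsilon\le10^{-4}$. Let $\sigma_0$ be the power of two in $[4k,8k)$, and put $\sigma_j=2^j\sigma_0$. For a fixed configuration, let $\mathcal Q$ be the probability of the event that defines $Q_L(\varepsilon)$. Set $\mathcal Q=0$ if $z$ is not connected to $D_L^c$. Then $Q_L(\varepsilon)=\EE\mathcal Q/W$.

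If $\mathcal Q>0$, the event $\mathcal O$ that $z$ has an open arm to distance $k/2$ occurs. Suppose in addition that $z$ is not connected to the real axis within $B_\sigma$, where $\sigma_0<\sigma\le L/1000$. Then the upper half of $B_\sigma\setminus B_{\sigma_0}$, including the axis, is crossed by four disjoint arms:
\begin{itemize}
\item One open arm comes from $z$.
\item A second open arm comes from $[-3k,3k]$, and it lies in a different cluster of the half-box.
\item By duality, a self-avoiding closed path separates the first arm from the lower half-plane. It passes between $z$ and the axis, so its two halves are closed arms.
\end{itemize}
By (P3), the configurations in which $z$ is not connected to the axis within $B_{s_*}$ contribute at most $C\pi(k)\varepsilon^{2+\alpha}$ to $\EE\mathcal Q$.

In every other configuration, let $j\ge0$ be minimal such that $z$ is connected to the axis within $B_{\sigma_j}$. Let $\mathcal A_j$ be the four-arm event between the radii $\sigma_0$ and $\sigma_{j-1}$, with no condition when $j\le1$. Lemma~\ref{lem:excursions}(b) gives
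\begin{equation}\label{eq:quenched}
\mathcal Q\le\one_{\mathcal O\cap\mathcal A_j}\,G_{D_L}(z,z)\,m(10\sigma_j).
\end{equation}

To bound the resistance $G_{D_L}(z,z)$, follow a self-avoiding open path in $B_{\sigma_j}$ from the axis to $z$. Suppose that the current site has distance from $z$ in $(l/2,l]$, where $l$ is a power of two. If $l\le2^{14}$, take a single step. Otherwise put $t=l/100$ and continue until the new part has diameter at least $t/10$. This part is a piece of a box of the net at scale $t$. The number of single steps is bounded, so
\begin{equation}\label{eq:whitney}
G_{D_L}(z,z)\le C+\sum_{2^{14}<l\le2\sigma_j}\ \sum_wY_{l/100}(w).
\end{equation}
For each $l$ the inner sum runs over a deterministic set of bounded size. It depends only on the annulus $B_{2l}(z)\setminus B_{l/4}(z)$.

If we delete from $\mathcal O\cap\mathcal A_j$ the requirements inside this annulus, we obtain a larger event that is independent of the inner sum. By (P2) and (P3), applied on each side of the annulus, its probability is still at most $C\pi(k)2^{-(2+\alpha)j}$. The arm events and all the variables in Eq.~(\ref{eq:whitney}) are determined by $B_{5\sigma_j}$, so they are independent of $m(10\sigma_j)$. Finally, Lemma~\ref{lem:moments} gives $\sum_l\EE\,Y_{l/100}\le C\rho_{\sigma_j}$. The configurations with a given $j$ therefore contribute at most
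\[
C\pi(k)\,2^{-(2+\alpha)j}\rho_{\sigma_j}\bar m(\sigma_j)
\]
to $\EE\mathcal Q$. Dividing by $W\varepsilon^2$ and using Eq.~(\ref{eq:W}), we find
\[
\frac{Q_L(\varepsilon)}{\varepsilon^2}\le C\varepsilon^\alpha+C\sum_{j\ge0:\ \sigma_j\le s_*}2^{-\alpha j}J(\sigma_j).
\]
Different values of $\varepsilon$ give different values of $\sigma_0$. Summing over $\varepsilon$ and applying Proposition~\ref{prop:sum} for each $j$ proves Eq.~(\ref{eq:return}).
\end{proof}

\section{Direct test of conformal invariance}\label{sec:test}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q(\varepsilon)=\liminf_nQ_{L_n}(\varepsilon)$. By Theorem~\ref{thm:return} and Fatou's lemma, $\sum_\varepsilon Q(\varepsilon)/\varepsilon^2$ is finite. Hence
\begin{equation}\label{eq:littleo}
Q(\varepsilon)=o(\varepsilon^2).
\end{equation}
Fix a small $\varepsilon$. Suppose that $\nu_{L_n,\varepsilon}\to\nu$ and $\nu'_{L_n,\varepsilon}\to\nu'$, with both limits of type $\mu$. By Eq.~(\ref{eq:W}), we may pass to a subsequence along which $Q_{L_n}(\varepsilon)\to Q(\varepsilon)$ and $W'/W$ converges to some $\beta\in[1,C]$. Let $\omega$ and $\omega'$ be the laws of the initial point under $\nu$ and $\nu'$.

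We first check that
\begin{equation}\label{eq:exit}
\omega([\varepsilon,2\varepsilon])\ge c_0,\qquad\omega([-2\varepsilon,-\varepsilon])\ge c_0
\end{equation}
for an absolute constant $c_0>0$. In lattice units, consider the segment from $ik$ to $3k/2$. Require an open path from $z$ to the real axis within Euclidean distance $k/10$ of this segment. Require also a closed path, at distance between $k/8$ and $k/5$ from the segment, that goes around $z$ and has both ends on the axis. The two events are independent. By RSW, Harris and (P2), their intersection has probability at least $c\pi(k)\ge c_0W$. On it the walk must stop in $[k,2k]$. The bound passes to the limit because the interval is closed. The other interval is treated in the same way.

Next use the same configuration and the same walk in the two squares. If the walk leaves $D_{L/2}$ through $[-3k,3k]$, it leaves $D_L$ at the same step, and the two loop erasures coincide. Any other walk that leaves $D_L$ through this interval has visited $D_L\setminus D_{L/2}$. Restrict attention to the rescaled curves whose initial point $x$ satisfies $|x|<3\varepsilon$. On this set,
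\[
\nu_{L,\varepsilon}-\frac{W'}{W}\,\nu'_{L,\varepsilon}
\]
is therefore a nonnegative measure of mass at most $Q_L(\varepsilon)$. The set is open. Testing against continuous functions that vanish outside it shows that $\nu-\beta\nu'$ is nonnegative there, with mass at most $Q(\varepsilon)$.

In particular, on $(-3\varepsilon,3\varepsilon)$ we have $\beta\,\omega'(dx)=\chi(x)\,\omega(dx)$ for a function $\chi$ with
\[
0\le\chi\le1,\qquad\int_{-3\varepsilon}^{3\varepsilon}(1-\chi)\,d\omega\le Q(\varepsilon).
\]
Disintegrate the inequality $\beta\nu'\le\nu$ with respect to $x$, and apply $\psi_{D,i\varepsilon,x}$. Both laws have type $\mu$, so $\chi(x)\,f_x\mu\le\mu$ for $\omega$-almost every $x$ in the interval. Hence
\[
\|\mu-f_x\mu\|\le1-\chi(x).
\]
By Eq.~(\ref{eq:exit}), there are $x_+\in[\varepsilon,2\varepsilon]$ and $x_-\in[-2\varepsilon,-\varepsilon]$ with $\|\mu-f_{x_\pm}\mu\|\le Q(\varepsilon)/c_0$. Proposition~\ref{prop:response} now gives
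\[
Q(\varepsilon)\ge\tfrac12c_0c_\mu\varepsilon^2 .
\]
For all sufficiently small $\varepsilon$ this contradicts Eq.~(\ref{eq:littleo}).
\end{proof}

\section{Summary and Discussion}

We have proved that the disorder-averaged LERW on the critical percolation cluster of the triangular lattice has no conformally invariant scaling limit. A conformally invariant curve must feel a distant boundary at order $\varepsilon^2$, and the walk on the cluster feels it less. The argument involves no value of $\kappa$, no Markov property, and no assumption on the law of the exit point. For this lattice it answers the question left open in Ref.~\cite{Daryaei14}. It also removes the basis for the central charge $c\approx-3.45$, which was inferred there under the hypothesis of conformal invariance.

The proof shows where the critical case differs from the regular lattice, on which the limit is SLE$_2$. At $p_c$ the resistance between two connected points is comparable to the resistance across an annulus of the same size. The walk therefore reaches the single lowest site of a dangling end with probability bounded below. On the regular lattice the two resistances differ by a logarithm, and there are no large dangling ends. Our result is also consistent with the conformal invariance of the clusters \cite{Smirnov} and with the conformal covariance of their resistance form \cite{DMMY}. Covariance multiplies the local resistances by a factor that depends on position, and such a factor need not preserve the law of the walk.

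The result has three limitations. First, it is proved on the triangular lattice, where (R1) and (R2) are available, whereas the SLE tests of Ref.~\cite{Daryaei14} used the square lattice. We expect the same conclusion there but have not proved it. Second, the theorem compares different domains or starting points, as any statement about conformal invariance does. It does not identify the law for one fixed starting point, such as the center of the square. Third, it does not determine the fractal dimension or the coefficient of the winding angle variance, so it does not contradict their measured values. Whether these two numbers satisfy the SLE relation exactly or only approximately remains open.

\end{document}
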